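\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\dt}{\Delta}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathscr O}
\newcommand{\NS}{\operatorname{NS}}

\title[Positivity and algebraic reduction]{Positivity of line bundles and the algebraic reduction of K\"ahler varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the algebraic dimension of a non-uniruled compact K\"ahler manifold is the largest numerical dimension of a pseudoeffective line bundle. More precisely, every closed positive $(1,1)$-current with rational class is, up to a divisor, pulled back from the algebraic reduction. We also settle Jiang's conjecture that the algebraic reduction is almost holomorphic. It holds for every minimal klt pair, and it fails in general, even for a K\"ahler fivefold of Kodaira dimension zero. The positive results use the recent abundance theorems.
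\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The algebraic reduction is the basic link between K\"ahler geometry and projective geometry. The meromorphic functions on a compact K\"ahler variety $X$ form the function field of a projective variety $V$ of dimension $a(X)$, and this gives a map $X\dashrightarrow V$. Jiang approached the abundance conjecture by descending the log canonical class along this map. One of his hypotheses led him to the following conjecture.

\begin{conj}[{\cite[Conjecture 1.2]{Jia26}}]\label{conj}
The algebraic reduction of a compact K\"ahler variety is almost holomorphic.
\end{conj}

This is known when the general fiber is Moishezon (see \cite[Remark 2.22]{HLL26}). For hyperk\"ahler manifolds, Campana, Oguiso and Peternell derived it from the minimal model program \cite{COP10}. Abundance for K\"ahler pairs has since been proved without assuming the conjecture \cite{OAIa,HW26a}. Two questions remain: whether the conjecture is true, and whether descent to $V$ is special to the canonical class.

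The second question asks when positivity produces meromorphic functions. In maximal rank the answer is classical. By the theorems of Kodaira, Siu, Demailly and Boucksom, $X$ is projective as soon as some line bundle has a positive curvature current of rank $\dim X$ on a set of positive measure (see \cite{Bou02}). On a torus, the theory of theta functions shows that a semipositive line bundle of any rank $k$ forces $a(X)\ge k$. On a non-projective hyperk\"ahler manifold, the corresponding assertion for nef line bundles was raised in \cite{COP10}. It follows from the SYZ conjecture, which was recently proved in \cite{OAId,EM26}. More generally, if $X$ is smooth and both $K_X$ and $L$ are nef, then \cite{OAIc} implies that the numerical dimension $\nu(L)$ is at most $a(X)$.

Our main result requires nefness of neither $K_X$ nor $L$.

\begin{thm}\label{thmA}
Let $X$ be a compact K\"ahler manifold whose algebraic reduction is a morphism $f:X\to V$ onto a projective manifold. Assume that the general fiber of $f$ is not uniruled. Let $\Theta$ be a closed positive $(1,1)$-current on $X$ with rational cohomology class. Then
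\[
\Theta=f^*\Xi+[D],
\]
where $D$ is an $\RR$-divisor and $\Xi$ is a closed positive current on $V$ with class in $\NS(V)_\RR$.
\end{thm}

Every non-uniruled compact K\"ahler manifold has a modification satisfying these assumptions. We obtain a version of Kodaira's theorem in every rank.

\begin{cor}\label{corB}
Let $X$ be a non-uniruled compact K\"ahler manifold.
\begin{enumerate}
\item $a(X)=\max\{\nu(L): L\text{ a pseudoeffective line bundle on }X\}$.
\item If a line bundle has a positive curvature current whose absolutely continuous part has rank $\ge k$ on a set of positive measure, then $X$ has $k$ algebraically independent meromorphic functions.
\item Every nef line bundle becomes, on a suitable model of the algebraic reduction, numerically equivalent to the pullback of a nef $\QQ$-divisor on the base.
\end{enumerate}
\end{cor}

The proof goes through Conjecture \ref{conj} for minimal pairs, which is the case used in \cite{Jia26}.

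\begin{thm}\label{thmC}
Let $(X,\dt)$ be a compact K\"ahler klt pair with $K_X+\dt$ nef. Then the algebraic reduction of $X$ is almost holomorphic. Its very general fiber is disjoint from $\dt$ and has a finite quasi-\'etale cover $T\times S_1\times\dots\times S_k$, where $T$ is a torus and the $S_i$ are irreducible symplectic varieties with $a(S_i)=0$.
\end{thm}

Without minimality the conjecture is false, and excluding uniruled varieties does not repair it.

\begin{thm}\label{thmD}
In each of the following classes there is a compact K\"ahler manifold $X$ whose algebraic reduction is not almost holomorphic:
\begin{enumerate}
\item $\dim X=n$ and $a(X)=a$, for any $1\le a\le n-2$;
\item $\dim X=4$, $a(X)=1$, and $K_X+\dt\sim0$ for a reduced snc divisor $\dt$;
\item $\dim X=5$, $a(X)=1$, and $\kappa(X)=0$.
\end{enumerate}
The manifold in (2) carries a semipositive line bundle of numerical dimension $2$.
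\end{thm}

Thus Theorem \ref{thmC} fails for lc pairs, and Theorem \ref{thmA} fails for uniruled fibers. Part (1) includes threefolds, for which \cite{Jia26} reports the conjecture as known. The first two examples are elementary and are close to manifolds occurring in Fujiki's classification \cite{Fuj83}. The substantial one is (3).

Theorems \ref{thmA} and \ref{thmC} depend on several recent preprints, most importantly on abundance for K\"ahler klt pairs and generalized abundance for projective klt pairs. Section \ref{inputs} states exactly what we take from them. In particular, we do not give a new proof of abundance. Theorem \ref{thmD} is independent of these results.

Our strategy is to decompose the fibers of a Calabi--Yau fibration and to decide which of their meromorphic functions extend to the total space. There are three steps.
\begin{itemize}
\item Singular symplectic factors have a holomorphic algebraic reduction, and those of algebraic dimension zero have negative definite N\'eron--Severi group (Section \ref{sympl}). The length of extremal rays lets us find nearby projective varieties on which an isotropic class is nef.
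\item Functions on all factors except the torus are algebraic over global functions (Section \ref{CY}). This gives Theorem \ref{thmC}.
\item On the fibers of the algebraic reduction, positivity in the torus direction would produce a projective variety of dimension greater than $a(X)$ dominated by a generically finite cover of $X$ (Section \ref{reduction}). This gives Theorem \ref{thmA}.
\end{itemize}
Our use of relative cycle spaces follows Campana \cite{Cam81} and Fujiki \cite{Fuj83}. See also \cite{Cam26} for the role of the decomposition theorem in algebraic dimension zero. The examples are constructed in Section \ref{examples}.

\section{Preliminaries}

\subsection{Analytic Geometry}

Pairs are normal and have effective rational boundary. A \textbf{contraction} is a surjective morphism of normal compact varieties with connected fibers. Resolutions are taken to be K\"ahler, and $q(X)$ is the irregularity of a resolution. We write $\NS(X)$ for the group of Chern classes of line bundles modulo torsion, and $M_z$ for the fiber of a morphism $M\to Z$ over $z$. Recall that generically finite surjective morphisms preserve the algebraic dimension.

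A \textbf{very general} point is a point outside a countable union of proper analytic subsets. Suppose that we have fixed countably many morphisms from compact varieties to $Z$, and countably many subvarieties of their sources. Over a very general point, all the corresponding fibers are empty or of the expected pure dimension, and the fibers of the smooth sources are smooth. We use this freely.

\begin{df}
Let $f:X\dashrightarrow V$ be a dominant meromorphic map of compact varieties with $X$ normal, and let $\Gamma_f\subseteq X\times V$ be its graph. We call $f$ \textbf{almost holomorphic} if the positive-dimensional fibers of $\Gamma_f\to X$ do not cover $V$. Equivalently, $f$ restricts to a proper morphism between dense Zariski open subsets. This is independent of the bimeromorphic model of $V$.
\end{df}

\begin{lem}\label{finite}
Let $f:X\dashrightarrow V$ be as above and let $\pi:\tilde X\to X$ be a finite surjective morphism of varieties. Suppose that $f\circ\pi=\rho\circ\psi$, where $\psi:\tilde X\to P$ is a morphism onto a normal projective variety and $\rho:P\dashrightarrow V$ is generically finite. Then $f$ is almost holomorphic.
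\end{lem}

\begin{proof}
The exceptional locus of $\Gamma_\rho\to P$ has dimension less than $\dim V$. Take $v$ outside its image, a point $(x,v)\in\Gamma_f$, and a point $\tilde x$ over $x$. Since $X$ is normal, $\pi$ is open. Taking limits from the locus where all the maps are defined, we see that $(\psi(\tilde x),v')\in\Gamma_\rho$ whenever $(x,v')\in\Gamma_f$. For $v'=v$ this shows that $\rho$ is holomorphic at $\psi(\tilde x)$. Hence $v$ is the only possible $v'$.
\end{proof}

\begin{lem}\label{kunneth}
Let $Y_1,Y_2$ be compact K\"ahler manifolds with $q(Y_2)=0$. Every line bundle on $Y_1\times Y_2$ has the form $L_1\boxtimes L_2$, and $\CC(Y_1\times Y_2)$ is generated by $\CC(Y_1)$ and $\CC(Y_2)$. If also $a(Y_2)=0$, then $Y_2$ has finitely many prime divisors, and every prime divisor on $Y_1\times Y_2$ is pulled back from a factor.
\end{lem}

\begin{proof}
The first assertion is the seesaw principle, since $\operatorname{Pic}^0(Y_2)=0$. The second follows from $H^0(L_1\boxtimes L_2)=H^0(L_1)\otimes H^0(L_2)$. If $a(Y_2)=0$, then $h^0(L_2)\le1$, so every section is a product. Moreover, the classes of the prime divisors on $Y_2$ are then linearly independent, because a relation would give a nonconstant meromorphic function.
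\end{proof}

\begin{lem}\label{extension}
Let $g:M\to Z$ be a morphism from a compact manifold onto a projective variety, let $L$ be a line bundle on $M$, and let $z$ be very general. For each $m$, every section of $L^m|_{M_z}$ extends to a section of $L^m\otimes g^*A$ for some ample $A$.

If $g$ is the composition of an algebraic reduction $M\to V$ and a contraction $V\to Z$, then the ratio of two nonzero sections of $L^m|_{M_z}$ lies in $\CC(V_z)$.
\end{lem}

\begin{proof}
Apply generic base change and Serre's theorem to $g_*L^m$. In the second case the ratio is the restriction of a meromorphic function on $M$, so it is constant on the general fiber of $M_z\to V_z$.
\end{proof}

Let $M$ be a compact K\"ahler manifold and $M\to Z$ a morphism onto a projective variety. The \textbf{relative cycle space} $\mathcal C(M/Z)$ parametrizes the nonzero effective cycles contained in a fiber. It has countably many irreducible components. Each of them is compact and bimeromorphic to a K\"ahler manifold \cite{Lie78,Fuj82}.

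The next criterion is known (see \cite{Cam81,Fuj83}). We recall a short argument, versions of which appear in \cite{CH24,HW26b}.

\begin{lem}\label{projective}
Let $p:Y\to Z$ be a contraction from a compact K\"ahler manifold to a projective variety. If $h^{1,0}=h^{2,0}=0$ on the general fiber, then $Y$ is projective.
\end{lem}

\begin{proof}
After modifications we may assume that $Z$ is smooth. Every holomorphic $2$-form on $Y$ comes from $Z$. So a rational class close to a K\"ahler class has the form $\eta=\omega+p^*\tau$ with $\omega$ K\"ahler. Let $d$ be the relative dimension and $e=\int_{Y_z}\eta^d\in\QQ_{>0}$. Since $p_*\eta^{d+1}=p_*\omega^{d+1}+(d+1)e\tau$, the class
\[
\eta-\frac{p^*p_*\eta^{d+1}}{(d+1)e}=\omega-\frac{p^*p_*\omega^{d+1}}{(d+1)e}
\]
is rational and of type $(1,1)$. It becomes K\"ahler after we add the pullback of a sufficiently ample class.
\end{proof}

\subsection{Positivity in K\"ahler Geometry}

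From now on a \textbf{positive current} means a closed positive $(1,1)$-current with local potentials. We refer to \cite{Dem12} for the theorems of Siu and Skoda and for the support theorem. On a manifold, the Siu decomposition is $\Theta=R+\sum\lambda_j[D_j]$, where $R$ has generic Lelong number zero along every prime divisor. We call the sum the \textbf{divisorial part}. Given a contraction, a prime divisor is \textbf{horizontal} if it dominates the base. For classes, $\alpha\le\beta$ means that $\beta-\alpha$ is pseudoeffective.

The numerical dimension $\nu(\alpha)$ of a pseudoeffective class is the largest $k$ for which the positive product $\langle\alpha^k\rangle$ is nonzero \cite{BDPP13}. For nef classes this is the ordinary product. The function $\nu$ is monotone, is invariant under scaling, and does not decrease under pullback by a modification. For line bundles $\kappa\le\nu$, with equality for the log canonical class of a klt pair having a good minimal model.

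\begin{lem}\label{slice}
Let $g:M\to N$ be a contraction of compact K\"ahler manifolds. Let $R$ be a positive current whose divisorial part has no horizontal component. Then for almost every $y$, the restriction $R|_{M_y}$ is defined and has no divisorial part.
\end{lem}

\begin{proof}
The set $E_k$ where the Lelong number of $R$ is at least $1/k$ is analytic, and it meets a general fiber in codimension at least two. Let $u$ be a local potential of $R$. By Skoda's theorem, $e^{-2ku}$ is locally integrable outside $E_k$. By Fubini's theorem, the same holds on almost every fiber, simultaneously for all $k$. A divisorial component of $R|_{M_y}$ with coefficient at least $1/k$ would contradict this.
\end{proof}

The following is an analytic form of Lehmann's descent theorem \cite{Leh15}.

\begin{lem}\label{descent}
Let $g:M\to N$ be a contraction of compact K\"ahler manifolds which is smooth outside a divisor $B\subseteq N$, possibly empty. Let $R$ be a positive current whose class vanishes on a fiber over $N\setminus B$. Then $R=g^*\Xi+[D]$, where $\Xi$ is a positive current and $D$ is an $\RR$-divisor supported on $g^{-1}(B)$. If $\{R\}\in\NS(M)_\RR$, then $\{\Xi\}\in\NS(N)_\RR$.
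\end{lem}

\begin{proof}
Let $d$ be the relative dimension. Choose K\"ahler forms $\omega$ on $M$ and $\omega_N$ on $N$ with $\int_{M_y}\omega^d=1$, and put $\Xi=g_*(R\wedge\omega^d)$. If $d>0$, the positive measure $R\wedge g^*\omega_N^{\dim N}\wedge\omega^{d-1}$ has mass zero. So in coordinates $(y,w)$ adapted to $g$, the coefficients of $dw_i\wedge d\bar w_i$ in $R$ vanish. By positivity, all coefficients involving some $dw_i$ or $d\bar w_i$ vanish. The remaining ones are independent of $w$ because $R$ is closed. As the fibers are connected, $R$ is a pullback over $N\setminus B$, necessarily of $\Xi$. This also holds when $d=0$. Now apply the support theorem to $R-g^*\Xi$.

Finally, $g^*$ is an injective morphism of rational Hodge structures, so the preimage of $\NS(M)_\QQ$ is $\NS(N)_\QQ$. This equality persists after tensoring with $\RR$.
\end{proof}

A normal compact variety is \textbf{strongly $\QQ$-factorial} if every reflexive sheaf of rank one has an invertible reflexive power.

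\begin{lem}\label{push}
Let $\mu:M\to X$ be a resolution of a strongly $\QQ$-factorial compact K\"ahler variety, and let $\Theta$ be a positive current on $M$ with class in $\NS(M)_\RR$. Then there is a positive current $\Theta_X$ on $X$, with class in $\NS(X)_\RR$, such that $\mu^*\Theta_X-\Theta$ is an exceptional $\RR$-divisor. If $\{\Theta\}$ is rational, so is $\{\Theta_X\}$.
\end{lem}

\begin{proof}
Write $\{\Theta\}+\{E\}=\mu^*\alpha$ with $\alpha\in\NS(X)_\RR$ and $E$ exceptional. Then $\Theta+[E]=\mu^*\theta+dd^cu$ for a smooth representative $\theta$ of $\alpha$. The function $u$ is $\theta$-plurisubharmonic on $X$ outside a subset of codimension two. It extends across this subset by the theorem of Grauert and Remmert. Put $\Theta_X=\theta+dd^cu$.
\end{proof}

\subsection{Minimal Models}\label{inputs}

We take the following results from the literature.

\begin{thm}\label{mmp}
Let $(X,\dt)$ be a compact K\"ahler klt pair.
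\begin{enumerate}
\item There is a small projective modification $X'\to X$ with $X'$ strongly $\QQ$-factorial \cite[Section 2]{MWWZ}.
\item If $X$ is strongly $\QQ$-factorial and $K_X+\dt$ is pseudoeffective but not nef, then $K_X+\dt$ is negative on some curve \cite[Theorem 0.5]{HP24}, \cite[Theorem 1.3]{HX26}.
\item If $K_X+\dt$ is pseudoeffective, then $(X,\dt)$ has a good minimal model. If $K_X+\dt$ is nef, then it is semiample \cite{OAIa}, \cite[Corollary 1.2]{HW26a}.
\item If $X$ is projective, $\dt=0$ and $K_X\sim0$, then every nef line bundle on $X$ is numerically equivalent to a semiample $\QQ$-divisor \cite{OAIb}.
\item If $X$ is smooth and not uniruled, then $K_X$ is pseudoeffective \cite{Ou25}.
\end{enumerate}
\end{thm}

The paper \cite{OAIa} assumes logarithmic Iitaka subadditivity. That assumption is supplied by a companion preprint, and \cite{HW26a} gives the unconditional statement.

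A \textbf{Calabi--Yau pair} is a compact K\"ahler klt pair with $K_X+\dt\sim_\QQ0$.

\begin{thm}[{\cite{BGL22}, \cite[Corollary 1.4]{MWWZ}}]\label{decomposition}
A Calabi--Yau pair $(X,\dt)$ has a finite quasi-\'etale cover $\pi:T\times U\to X$, where $T$ is a torus and $U$ is a product of irreducible symplectic varieties, strict Calabi--Yau varieties and a rationally connected variety. The divisor $\pi^*\dt$ is pulled back from the rationally connected factor.
\end{thm}

Here $q(U)=0$, and the non-symplectic factors of $U$ are projective. We call the cover \textbf{maximal} if $\dim T$ is as large as possible. In that case every quasi-\'etale cover of $X$ has irregularity at most $\dim T$, as one sees by applying the theorem to that cover.

\section{Symplectic Varieties}\label{sympl}

In this section we treat the symplectic factors. Let $S$ be an irreducible symplectic variety of dimension $2n$, or a small projective modification of one, with symplectic form $\sigma$. Then $S$ has canonical singularities and $K_S\sim0$. The powers of $\sigma$ span the holomorphic forms on a resolution $\hat S$, so $q(S)=0$ and $\chi(\OO_{\hat S})=n+1$. We use the following facts from \cite[Sections 3--6]{BL22}.

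\begin{enumerate}[(S1)]
\item $H^2(S,\QQ)$ is a sub-Hodge structure of $H^2(\hat S,\QQ)$ with $H^{2,0}=\CC\sigma$, and its rational $(1,1)$-classes form $\NS(S)_\QQ$. It has a rational quadratic form $Q$ of signature $(3,b_2-3)$ such that $H^{1,1}=\langle\sigma,\bar\sigma\rangle^\perp$. On $H^{1,1}$, the form $Q(\alpha)$ is a positive multiple of $\int\alpha^2(\sigma\bar\sigma)^{n-1}$.
\item The locally trivial Kuranishi family $\{S_t\}$ admits a simultaneous resolution. Its fibers are primitive symplectic varieties with the same form $Q$. The period map is a local isomorphism onto the quadric $\{Q=0\}\subseteq\PP(H^2(S,\CC))$.
\item If $Q$ is positive on some class in $\NS(S_t)$, then $S_t$ is projective. In that case every rational class in the \textbf{positive cone}, the component of $\{Q>0\}\subseteq\NS(S_t)_\RR$ containing the ample classes, is big (\cite[Theorem 6.9]{BL22} and its proof).
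\end{enumerate}

Let $\Lambda\subseteq H^2(S,\QQ)$ be the lattice dual to $H^2(S,\mathbb Z)$ under $Q$. A curve $C\subseteq S_t$ determines $\gamma_C\in\Lambda$ with $Q(\gamma_C,\alpha)=\alpha\cdot C$ for all $\alpha$. Since the symplectic class vanishes on $C$, we have $\gamma_C\in\NS(S_t)_\QQ$.

\begin{lem}\label{isotropic}
Assume that $S$ is strongly $\QQ$-factorial.
\begin{enumerate}
\item Let $R$ be a positive current without divisorial part on a resolution $\mu:\hat S\to S$, with class in $\NS(\hat S)_\RR$. Then the class $\alpha$ of the current $R_S$ of Lemma \ref{push} satisfies $Q(\alpha)\ge0$.
\item Suppose that $S$ is not projective, and let $D$ be an effective Cartier divisor with $Q(D)\ge0$. Then $D$ is semiample and has degree zero on every curve.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By the projection formula, $Q(\alpha)$ is a positive multiple of
\[
\int_{\hat S}\{R\}\cdot\mu^*\alpha\cdot(\sigma\bar\sigma)^{n-1}.
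\]
The class $\{R\}$ is modified nef, so it is a limit of pushforwards of K\"ahler classes $\omega$ from modifications of $\hat S$ \cite[Sections 2--3]{Bou04}. On each such modification, the product of $\omega$ with the pullbacks of $R_S$ and $(\sigma\bar\sigma)^{n-1}$ is a positive measure.

(2) By (S3), $Q$ is negative semidefinite on $\NS(S)$, so $D$ lies in its radical. Hence $D\cdot C=Q(D,\gamma_C)=0$ for every curve $C$. Apply Theorem \ref{mmp}(2) and (3) to the klt pair $(S,\epsilon D)$, for small rational $\epsilon>0$.
\end{proof}

For smooth $S$, the next proposition follows from \cite{OAId,EM26}, but we need the singular case. We deform along the Hodge locus of an isotropic class, as in \cite{SV24}, and finish with the hard Lefschetz argument of \cite{DPS01,COP10}.

\begin{prop}\label{definite}
If $S$ is strongly $\QQ$-factorial and $a(S)=0$, then $Q$ is negative definite on $\NS(S)_\RR$.
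\end{prop}

\begin{proof}
The form is negative semidefinite by (S3), and its radical is rational. Suppose that a line bundle $L$ has class $\ell\ne0$ with $Q(\ell)=0$. Choose $\omega\in H^{1,1}(S,\RR)$ with $Q(\ell,\omega)=1$. In particular $b_2\ge4$.

\smallskip
\noindent\textbf{Step 1:} We find nearby projective varieties on which the degrees of $\ell$ are divisible by large integers.

Let $\bar\Lambda$ be the image of $\Lambda$ in $H^2(S,\RR)/\RR\ell$. It is a lattice on which $Q(\ell,\cdot)$ takes integer values. In the affine hyperplane $\{Q(\ell,\cdot)=1\}$, choose pairwise distinct rational points $x_j$ converging to the image of $\omega$. Let $m_jx_j$, with $m_j>0$, be the primitive vector of $\bar\Lambda$ on the ray through $x_j$. Then $m_j$ is an integer. Moreover $m_j\to\infty$, because rational points with bounded denominators form a closed discrete set.

The preimage $\Pi_j\subseteq H^2(S,\QQ)$ of $\QQ x_j$ is a hyperbolic plane containing $\ell$. The classes $\sigma_j=\sigma-Q(\sigma,x_j)\ell$ are isotropic, are orthogonal to $\Pi_j$, and converge to $\sigma$. We may assume that the rational classes orthogonal to $\sigma_j$ are exactly those of $\Pi_j$. If $b_2=4$, this is automatic, since $\sigma_j$ and $\bar\sigma_j$ span $\Pi_j^\perp\otimes\CC$. If $b_2>4$, we move $\sigma_j$ slightly to a very general point of the quadric in $\PP(\Pi_j^\perp\otimes\CC)$.

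By (S2) and (S3), we get $t_j\to0$ such that $S_j:=S_{t_j}$ is projective and $\NS(S_j)_\QQ=\Pi_j$. For every curve $C\subseteq S_j$ we have $\gamma_C\in\Lambda\cap\Pi_j$, and therefore
\begin{equation}\label{divisible}
\ell\cdot C\in m_j\mathbb Z.
\end{equation}
After passing to a subsequence and possibly replacing $L$ by $L^{-1}$, we may assume that $\ell$ lies on the boundary of the positive cone of every $S_j$.

\smallskip
\noindent\textbf{Step 2:} The class $\ell$ is nef on $S_j$ for large $j$.

Choose K\"ahler forms $\omega_t$ varying smoothly on the simultaneous resolutions $\hat S_t$. By Lelong's inequality, there is a constant $c$ such that $\operatorname{mult}_xG\le c\,G\cdot\omega_t^{2n-1}$ for all small $t$, all effective $\QQ$-divisors $G$ on $\hat S_t$, and all $x$. A divisor of multiplicity less than one at every point of a manifold is klt, and $S_t$ is canonical. So there is a rational $\delta>0$, independent of $j$, such that $(S_j,\delta D)$ is klt for every effective $\QQ$-Cartier divisor $D$ whose class lies in a fixed bounded neighborhood of $\ell$.

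Suppose that $\ell$ is negative on one of the two extremal rays of $\overline{\operatorname{NE}}(S_j)$. Choose a small ample $\QQ$-class $A$ such that $\frac12\ell+A$ is negative on this ray. By (S3), $\ell+A$ is the class of an effective $\QQ$-Cartier divisor $D$. The cone theorem \cite[Theorem 3.7]{KM98} for $(S_j,\delta D)$ gives a curve $C$ on the ray with $-\delta D\cdot C\le4n$. Hence $0<-\ell\cdot C\le8n/\delta$. For large $j$ this contradicts \eqref{divisible}.

\smallskip
\noindent\textbf{Step 3:} We specialize twisted forms to $S$.

Over the hypersurface where $\ell$ remains of type $(1,1)$, the pullback of $L$ to $\hat S=\hat S_0$ extends to a family of line bundles $L_t$ on $\hat S_t$. By Step 2 and Theorem \ref{mmp}(4), $L_{t_j}$ has a smooth semipositive metric. The Euler characteristic $\chi(K_{\hat S_t}\otimes L_t^k)$ is a polynomial in $k$, independent of $t$, with constant term $n+1$. So it is nonzero for all large $k$. The hard Lefschetz theorem \cite{DPS01} gives surjections
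\[
H^0(\hat S_{t_j},\Omega^{2n-i}\otimes L_{t_j}^k)\longrightarrow H^i(\hat S_{t_j},K_{\hat S_{t_j}}\otimes L_{t_j}^k).
\]
Put $\mathscr E=\bigoplus_p\Omega^p_{\hat S}$. By semicontinuity, there is a nonzero section $s_k$ of $\mathscr E\otimes L_0^k$ for every large $k$.

\smallskip
\noindent\textbf{Step 4:} We reach a contradiction.

Choose an infinite set of indices such that the subsheaf $\mathscr F\subseteq\mathscr E$ generated by the images of the corresponding maps $s_k:L_0^{-k}\to\mathscr E$ has minimal rank $r$. Fix $r-1$ generically independent sections with indices in this set. By minimality, their wedge product with $s_k$ is nonzero for infinitely many $k$ in the set. We obtain effective divisors $D_k$ with
\[
\OO(D_k)\cong\det\mathscr F\otimes L_0^{k_0+k}
\]
for a fixed $k_0$. By Lemma \ref{kunneth}, $\hat S$ has finitely many prime divisors. Dickson's lemma therefore gives $k<k'$ with $D_k\le D_{k'}$, so $L^{k'-k}$ has a section. By Lemma \ref{isotropic}(2), $L$ is semiample. As $\ell\ne0$, this contradicts $a(S)=0$.
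\end{proof}

\begin{prop}\label{factors}
Let $S$ be an irreducible symplectic variety.
\begin{enumerate}
\item The algebraic reduction of $S$ is represented by a contraction defined on $S$.
\item If $a(S)=0$, then $S$ has a resolution $\hat S$ on which every positive current with class in $\NS(\hat S)_\RR$ and without divisorial part is zero.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $S$ is not projective. Take $S'\to S$ as in Theorem \ref{mmp}(1), and a resolution $\hat S\to S'$ on which the algebraic reduction is a morphism $f$.

(1) Let $D$ be a Cartier multiple of the pushforward to $S'$ of $f^*A$, where $A$ is a hyperplane section. Then $\kappa(D)=a(S)$. By Lemma \ref{isotropic}(1), applied to the pullback of the Fubini--Study form, $Q(D)\ge0$. By Lemma \ref{isotropic}(2), $D$ defines a contraction onto a projective variety of dimension $a(S)$, and this contraction maps every curve to a point. The fibers of $S'\to S$ are connected and projective, so the contraction descends to $S$.

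(2) Let $R$ be such a current. By Lemma \ref{isotropic}(1) and Proposition \ref{definite}, the class of $R_{S'}$ is zero. So $R_{S'}=0$, and $R$ is a divisor. Hence $R=0$.
\end{proof}

Together with Lemma \ref{kunneth}, this shows that the algebraic reduction of the variety $U$ in Theorem \ref{decomposition} is represented by a contraction. We denote it by $U\to P_U$.

\section{Calabi--Yau Fibrations}\label{CY}

In this section we compare functions on a Calabi--Yau fiber with functions on the total space. The cover in Theorem \ref{decomposition} is only given on a single fiber, so we first descend certain morphisms from the cover to that fiber.

\begin{lem}\label{galois}
Let $(X,\dt)$ be a Calabi--Yau pair with a maximal cover $\pi:T\times U\to X$. Let $L$ be a line bundle on $X$ such that the Hermitian form of $\pi^*L$ on $T\times\{u\}$ is semipositive, and let $T_1\subseteq T$ be the subtorus defined by its kernel. Let $\psi:T\times U\to P$ be a $T_1$-invariant morphism to a projective variety.

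Then there is a contraction $\phi:X\to W$ onto a projective variety such that $\phi\circ\pi$ is $T_1$-invariant and $\psi$ takes finitely many values on each fiber of $\phi\circ\pi$. If $T_1=T$, then $q(W)=0$.
\end{lem}

\begin{proof}
Let $\hat X\to T\times U\to X$ be the Galois closure, with group $G$. It is quasi-\'etale, so $q(\hat X)=\dim T$. The translation vector fields of $T$ lift to $\hat X$. The period lattice of $T$ then acts by deck transformations. Hence these vector fields generate a compact complex torus $\hat T\subseteq\operatorname{Aut}^0(\hat X)$ isogenous to $T$.

A compact complex subtorus of $\operatorname{Aut}^0(\hat X)$ is central. It maps with finite kernel to the Albanese torus of an equivariant resolution \cite{Fuj78,Lie78}, so its dimension is at most $q(\hat X)$. Applying this to $\hat T\cdot g\hat Tg^{-1}$ for $g\in G$, we see that $G$ normalizes $\hat T$. The pullback of $c_1(L)$ to $\hat T$ by an orbit map does not depend on the orbit, so it is invariant under conjugation by $G$. Therefore $G$ also normalizes its kernel $\hat T_1$, the subtorus lying over $T_1$.

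Let $\hat\psi:\hat X\to P$ be induced by $\psi$. The morphism $(\hat\psi\circ g)_{g\in G}:\hat X\to\prod_{g\in G}P$ is $\hat T_1$-invariant. It is $G$-equivariant when $G$ permutes the factors. Let $\phi$ be the contraction in the Stein factorization of the induced morphism $X\to(\prod_{g\in G}P)/G$. It has the first two properties.

If $T_1=T$, then a holomorphic $1$-form on a resolution of $W$ pulls back to a form that vanishes along the orbits of $\hat T$. Since $q(\hat X)=\dim T$, this form comes from $T$. So it is zero.
\end{proof}

\begin{prop}\label{rigid}
Let $M$ be a compact K\"ahler manifold with holomorphic algebraic reduction $M\to V$, and let $V\to Z$ be a contraction of projective varieties. For very general $z\in Z$, every contraction $\phi:M_z\to W$ onto a projective variety with $q(W)=0$ satisfies $\CC(W)\subseteq\CC(V_z)$.
\end{prop}

\begin{proof}
We begin with choices that do not depend on $z$. For each component $\mathcal R$ of $\mathcal C(M/Z)$ which dominates $Z$ and parametrizes divisors in the general fibers, fix a K\"ahler resolution $\hat{\mathcal R}$. If $\hat{\mathcal R}$ is projective, also fix a subvariety $\Sigma_{\mathcal R}\subseteq\hat{\mathcal R}$ which is generically finite and surjective over $Z$. It surjects onto the Stein factorization of $\hat{\mathcal R}\to Z$, so it meets every connected component of every fiber. The cycles it parametrizes sweep out a proper analytic subset of $M$. Let $D_{\mathcal R}$ be the union of the divisorial components of this subset. Take $z$ very general with respect to all these data, and outside the images of the non-dominant components of $\mathcal C(M/Z)$.

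We may assume that $\dim W>0$. Let $A$ be very ample on $W$, and let $\Phi$ be a general fiber of $\phi$. A holomorphic $1$-form on $M_z$ vanishing on $\Phi$ comes from a resolution of $W$, and so is zero. Thus $\operatorname{Pic}^0(M_z)\to\operatorname{Pic}^0(\Phi)$ has finite kernel. This kernel is determined by the restriction map on $H^1(\cdot,\mathbb Z)$, so it does not depend on the general fiber $\Phi$. An effective divisor homologous to $\phi^*A$ is disjoint from a general $\Phi$. Such divisors therefore form finitely many complete linear systems. It follows that $|\phi^*A|$ is a connected component of the cycle space of $M_z$.

Let $\mathcal R$ be a component of $\mathcal C(M/Z)$ containing $|\phi^*A|$. By the choice of $z$, it dominates $Z$, and one component of the smooth fiber $\hat{\mathcal R}_z$ is bimeromorphic to the projective space $|\phi^*A|$. Hodge numbers are constant in smooth K\"ahler families. So Lemma \ref{projective}, applied to the Stein factorization, shows that $\hat{\mathcal R}$ is projective. Then $\Sigma_{\mathcal R}$ parametrizes a member of $|\phi^*A|$, and this member is bounded above by a multiple of $D_{\mathcal R}|_{M_z}$. Lemma \ref{extension} for $\OO_M(D_{\mathcal R})$ gives the assertion.
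\end{proof}

\begin{cor}\label{algebraic}
In the same setting, suppose that $z$ is very general and that $M_z$ has a bimeromorphic morphism onto a Calabi--Yau pair with maximal cover $T\times U$. Then every element of $\CC(U)$ is algebraic over $\CC(V_z)$ inside $\CC(T\times U)$.
\end{cor}

\begin{proof}
Apply Lemma \ref{galois} to the trivial line bundle and the morphism $T\times U\to P_U$. We get $W$ with $q(W)=0$ such that $\CC(P_U)$ is algebraic over $\CC(W)$. Now apply Proposition \ref{rigid}.
\end{proof}

\section{The Reduction Argument}\label{reduction}

We apply Corollary \ref{algebraic} twice, first to the Iitaka fibration and then to the algebraic reduction itself.

\begin{proof}[Proof of Theorem \ref{thmC}]
By Theorem \ref{mmp}(3), $K_X+\dt$ defines a contraction $X\to Z$ onto a projective variety, whose general fibers are Calabi--Yau pairs. Choose a model $f:X\dashrightarrow V$ of the algebraic reduction such that $V\to Z$ is a contraction. Let $\mu:M\to X$ be a resolution, with divisorial exceptional locus, on which $f$ is holomorphic. Let $D$ be the sum of the exceptional divisors and the pullback of a hyperplane section of $V$. Fix a very general $z$ and a maximal cover $\pi:T\times U\to X_z$.

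Let $\mathcal A$ be the ring of meromorphic functions on $X_z$ which are holomorphic outside $\mu(D)$. Then $\mathcal A=\bigcup_mH^0(M_z,mD)$, so its fraction field is $\CC(V_z)$ by Lemma \ref{extension}. Let $\tilde{\mathcal A}$ be the ring of meromorphic functions on $T\times U$ which are holomorphic outside $\pi^{-1}(\mu(D))$. It is integral over $\mathcal A$, so its fraction field $K$ is algebraic over $\CC(V_z)$.

Let $\hat U\to U$ be a resolution. By normality, $\tilde{\mathcal A}=\bigcup_mH^0(T\times\hat U,mE)$, where $E$ is the sum of the prime divisors that are exceptional over $T\times U$ or lie over $\mu(D)$. By Lemma \ref{kunneth}, $\OO(E)=L_T\boxtimes L_U$. Hence $K$ is generated by the ratios of sections of powers of $L_T$ and the ratios of sections of powers of $L_U$. An effective divisor on a torus is the pullback of an ample divisor on an abelian quotient. So for some abelian quotient $T'$ of $T$ we have
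\[
\CC(T')\subseteq K\subseteq\CC(T'\times P_U).
\]
Together with Corollary \ref{algebraic}, this shows that $\CC(T'\times P_U)$ is a finite extension of $\CC(V_z)$. By Lemma \ref{finite}, applied to the morphism $T\times U\to T'\times P_U$, the map $X_z\dashrightarrow V_z$ is almost holomorphic.

The graph $\Gamma_f$ lies in $X\times_ZV$, and its fiber over $z$ is the graph of $X_z\dashrightarrow V_z$. Hence the positive-dimensional fibers of $\Gamma_f\to X$ do not cover $V_z$. In particular they do not cover $V$, so $f$ is almost holomorphic.

A general fiber $F$ of $f$ lies in a fiber of $X\to Z$. By adjunction, $(F,\dt|_F)$ is a Calabi--Yau pair, and the corresponding fiber of $M\to V$ is a resolution of $F$. Let $T\times U$ now denote a maximal cover of a very general $F$. Corollary \ref{algebraic} with $Z=V$ gives $a(U)=0$. So all factors of $U$ are symplectic of algebraic dimension zero. There is no rationally connected factor, and hence $\dt|_F=0$.
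\end{proof}

Next we describe positive currents on these fibers.

\begin{lem}\label{fiber}
Let $(F,0)$ be a Calabi--Yau pair with a maximal cover $\pi:T\times U\to F$ such that $a(U)=0$. Let $\Theta_F$ be a positive current in the class of a line bundle $L$ on $F$, and let $\mu:\hat F\to F$ be a resolution. Then there are a contraction $\phi:\hat F\to W$ onto a projective variety, an ample divisor $A$ on $W$, and a decomposition
\[
\mu^*\Theta_F=R_0+[D_0]
\]
with the following properties. The divisor $D_0$ is an effective $\RR$-divisor, $R_0$ is a positive current, and $\epsilon\phi^*A\le\{R_0\}\le\epsilon^{-1}\phi^*A$ for some $\epsilon>0$.
\end{lem}

\begin{proof}
Let $\hat U=\prod\hat S_i$, with the resolutions of Proposition \ref{factors}(2). Pull $\Theta_F$ back to $T\times\hat U$, and let $R$ be its non-divisorial part. The class of $R$ lies in $\NS(T\times\hat U)_\RR$. By Lemma \ref{slice} and Proposition \ref{factors}(2), $R$ vanishes on almost every slice $\hat S_i$. Since $b_1(\hat S_i)=0$, its class vanishes on $\{t\}\times\hat U$. By Lemma \ref{descent}, $R$ is pulled back from $T$. By Lemma \ref{kunneth}, the whole pullback of $\Theta_F$ is then the sum of a positive current $\Theta_T$ from $T$ and an effective $\RR$-divisor from $\hat U$.

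The class of $\Theta_T$ is that of $\pi^*L|_{T\times\{u\}}$, so the Hermitian form of this line bundle is semipositive. Let $T_1$ be its kernel and $\psi:T\times U\to T/T_1$ the projection. By Lemma \ref{descent}, $\Theta_T$ is the pullback of a positive current $\Theta_1$ in an ample class on $T/T_1$.

Let $F\to W$ be the contraction given by Lemma \ref{galois}, and let $\phi$ be its composition with $\mu$. The morphism $T\times U\to W$ is $T_1$-invariant, and it is constant along $U$ because $a(U)=0$. So it factors through a morphism $\lambda:T/T_1\to W$, which is finite by Lemma \ref{galois}. Thus $\epsilon\lambda^*A\le\{\Theta_1\}\le\epsilon^{-1}\lambda^*A$ for small $\epsilon$.

Choose a smooth modification $Y$ of $T\times\hat U$ with a morphism $e:Y\to\hat F$ over $F$. On $Y$, the pullback of $\Theta_F$ is the pullback of $\Theta_1$ plus an effective $\RR$-divisor. Push this equality forward by $e$ and divide by $\deg e$.
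\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
\noindent\textbf{Step 1:} We pass to a minimal model.

By Theorem \ref{mmp}(3) and (5), a very general fiber of $f$ has a nonzero pluricanonical form. By Lemma \ref{extension}, the pair $(X,\frac12f^*H)$ has $\QQ$-effective log canonical class for a general, sufficiently ample divisor $H$ on $V$. This pair is klt. Let $X_0$ be a strongly $\QQ$-factorial minimal model of it, and let $M$ be a common resolution of $X$ and $X_0$.

It suffices to treat the pullback of $\Theta$ to $M$, and we are free to scale it and to change it by an $\RR$-divisor. By Lemma \ref{push}, we may thus assume that $\Theta$ is a current on $M$ pulled back from a positive current in the class of a line bundle on $X_0$. By Theorem \ref{thmC} and its proof, Lemma \ref{fiber} applies to $M_v$ for almost every $v\in V$. It gives
\begin{equation}\label{split}
\phi:M_v\to W,\qquad \Theta|_{M_v}=R_0+[D_0],\qquad \epsilon\phi^*A\le\{R_0\}\le\epsilon^{-1}\phi^*A.
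\end{equation}
We will show that $W$ is a point for almost every $v$.

\smallskip
\noindent\textbf{Step 2:} We put $\phi$ in a family.

Consider the countably many components $\mathcal N$ of $\mathcal C(M/V)$ whose general cycle is irreducible and reduced, and whose universal family is generically finite and surjective over $M$. For each of them, resolve $\mathcal N$ and its universal family to obtain morphisms of compact K\"ahler manifolds over $V$,
\[
M\xleftarrow{\ p\ }M'\xrightarrow{\ g\ }N.
\]
We choose the models so that the contraction $g$ is smooth outside a divisor $B\subseteq N$. Write $p^*\Theta=R+E$, where $E$ is the $g$-horizontal part of the divisorial part. Also fix a line bundle on $N$ in each class of $\NS(N)$.

Almost every $v$ satisfies \eqref{split} and is very general with respect to all these data. By Lemma \ref{slice} and Fubini's theorem, we may also require, for every $\mathcal N$, that $R|_{M'_y}$ is defined and has no divisorial part for almost every $y\in N_v$. Fix such a $v$, and suppose that $\dim W>0$.

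A cycle in $M_v$ close to a general fiber of $\phi$ maps into a Stein open subset of $W$, so it is supported on fibers. Comparing volumes, we see that it is a fiber. Hence the general fibers of $\phi$ form an open subset of the cycle space of $M_v$. Let $\mathcal N$ be a component of $\mathcal C(M/V)$ containing them. Its general cycle is irreducible and reduced. Since $v$ is very general, we have $\dim\mathcal N=\dim V+\dim W$. The universal family has dimension $\dim M$ and covers $M_v$, so it covers $M$. Thus $\mathcal N$ is one of the components considered above.

Let $N'$ be the component of $N_v$ corresponding to the fibers of $\phi$, and put $M''=g^{-1}(N')$. Then $M''\to M_v$ is bimeromorphic. Each cycle parametrized by $N'$ lies in a fiber of $\phi$. So $M''\to W$ factors through a bimeromorphic morphism $N'\to W$, and the pullback $A'$ of $A$ to $N'$ is nef and big.

\smallskip
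\noindent\textbf{Step 3:} We show that $N$ is Moishezon.

Let $R_0''$ and $D_0''$ be the pullbacks of $R_0$ and $D_0$ to $M''$. Then
\begin{equation}\label{compare}
R|_{M''}+E|_{M''}=R_0''+[D_0''].
\end{equation}
By the upper bound in \eqref{split}, $R_0''$ has mass zero on the general fiber of $M''\to N'$ on which it is defined. Hence it vanishes on almost every fiber, and its divisorial part has no horizontal component. This has two consequences.

First, on almost every fiber over $N'$, the restriction of $R$ is bounded by a divisor and has no divisorial part. So it is zero. By Lemma \ref{descent}, there is a positive current $\Xi'$ on $N$ such that $R-g^*\Xi'$ is an $\RR$-divisor supported on $g^{-1}(B)$. For large $k$, the class $\beta=\{\Xi'\}+k\{B\}$ lies in $\NS(N)_\RR$ and satisfies $\{R\}|_{M''}\le g^*\beta|_{M''}$.

Second, since $v$ is very general, every component of $E|_{M''}$ is horizontal over $N'$. So \eqref{compare} gives $E|_{M''}\le[D_0'']$, that is, $R|_{M''}\ge R_0''$.

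By the lower bound in \eqref{split}, $g^*(\beta|_{N'}-\epsilon A')$ is pseudoeffective on $M''$. Integrating over the fibers against a power of a K\"ahler form, we find that $\beta|_{N'}-\epsilon A'$ is pseudoeffective. So $\beta|_{N'}$ is big. Bigness is an open condition, and hence one of the chosen line bundles on $N$ is big on $N'$. By Lemma \ref{extension}, its powers, together with the map $N\to V$, define a meromorphic map from $N$ to a projective variety which is an immersion at a general point of $N'$. Therefore
\[
\dim V+\dim W=a(N)\le a(M')=a(M)=\dim V.
\]
This is a contradiction.

\smallskip
\noindent\textbf{Step 4:} We conclude.

For almost every $v$, the variety $W$ is a point, and so $\Theta|_{M_v}$ is an $\RR$-divisor. Write $\Theta=R+E$, where $E$ is now the part of the divisorial part that is horizontal over $V$. Distinct components of $E$ have no common component on a very general fiber, so $E$ is a finite sum. By Lemma \ref{slice}, $R$ vanishes on almost every fiber. Lemma \ref{descent} for $M\to V$ completes the proof.
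\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
The strict transform of a general hyperplane section of $V$ has Iitaka dimension $a(X)$. So the maximum in (1) is at least $a(X)$. For the other assertions we may modify $X$ so that Theorem \ref{thmA} applies. Then (2) is immediate.

Let $L$ be pseudoeffective. Since $V$ is projective, Theorem \ref{thmA} gives an effective divisor $G$ with $c_1(L)\le\{G\}$. For small rational $\delta>0$ the pair $(X,\delta G)$ is klt, and $K_X$ is pseudoeffective. By Theorem \ref{mmp}(3),
\[
\nu(L)\le\nu(K_X+\delta G)=\kappa(K_X+\delta G)\le a(X).
\]
This proves (1).

For (3), we may assume that $a=a(X)<n=\dim X$. Let $L$ be nef, $A$ ample on $V$, and $\omega$ a K\"ahler class. By (1) we have $(L+f^*A)^{a+1}=0$, so $L\cdot(f^*A)^a\cdot\omega^{n-a-1}=0$. The horizontal part of the divisor $D$ in Theorem \ref{thmA} is effective, so it must vanish. Hence $c_1(L)$ is the class of a vertical $\RR$-divisor, and therefore of a vertical $\QQ$-divisor. By \cite[Corollary 3.12]{Jia26}, a vertical nef divisor becomes the pullback of a nef divisor after a birational base change.
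\end{proof}

\section{Counterexamples}\label{examples}

In this section we prove Theorem \ref{thmD}. In each example, all general fibers of the algebraic reduction pass through a common point. Projective bundles parametrize lines, and $A$ is a two-dimensional torus with $a(A)=0$. Such a torus contains no curves.

\begin{proof}[Proof of Theorem \ref{thmD}(1)]
Let $Y$ be the blowup of a point on a torus of dimension $n-a$ and algebraic dimension zero. Let $E$ be the exceptional divisor and $s$ its equation. Put $X=\PP_Y(\OO(-E)\oplus\OO^{a})$, with fiber coordinates $y_0,\dots,y_a$. Then $X$ is bimeromorphic to $Y\times\PP^a$, and its algebraic reduction is $[sy_0:y_1:\dots:y_a]$. The fiber over $[1:c_1:\dots:c_a]$ contains the section $\{y_i=c_isy_0\}$. So it contains $\{s=y_1=\dots=y_a=0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}(2)]
Let $P\in\operatorname{Pic}^0(A)$ have infinite order, and put $X=\PP_A(\OO\oplus\OO\oplus P)$, with fiber coordinates $y_1,y_2,y_3$. The snc divisor $\dt=\{y_1y_2y_3=0\}$ satisfies $K_X+\dt\sim0$. For a line bundle $N$ on $A$, we have
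\[
H^0(X,\OO_X(m)\otimes N)=\bigoplus_{j=0}^mH^0(A,N\otimes P^{-j})\otimes\CC[y_1,y_2]_{m-j}\,y_3^j.
\]
Only the trivial line bundle on $A$ has a nonzero section, so at most one summand is nonzero. Hence $\CC(X)=\CC(y_1/y_2)$, and every fiber contains $\{y_1=y_2=0\}$. The flat metric on $P$ induces a semipositive metric on $\OO_X(1)$ whose curvature has constant rank $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}(3)]
\noindent\textbf{Step 1:} We construct a fibration with negative sections.

The symmetric group $G=\mathfrak S_3$ acts on the torus
\[
T=\{(a_1,a_2,a_3)\in A^3:a_1+a_2+a_3=0\},
\]
which has algebraic dimension zero. Let $G$ act on an elliptic curve $C$ through $-1$ and a translation of order three. The quotient $\varpi:C\to\PP^1$ has four branch points $b_i$, and each nontrivial stabilizer is generated by a transposition.

The quotient $(T\times C)/G$ is singular along four disjoint surfaces, with transversal singularity $\frac12(1,1,1)$. It is therefore terminal, and its canonical class is torsion. Blowing up these surfaces, we get a K\"ahler fivefold $Y$ with $\kappa(Y)=0$, whose exceptional divisors $E_i$ are $\PP^2$-bundles. The projection $f:Y\to\PP^1$ is the algebraic reduction. We have $f^*b_i=2F_i+E_i$, where $F_i$ is the strict transform of the reduced fiber.

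For $t\in T$, let $\Gamma_t\subseteq Y$ be the strict transform of the image of $\{t\}\times C$. If $t$ belongs to the finite nonempty set $T^G$, then $\Gamma_t$ is a section of $f$. We compute its normal bundle. Near a point of $\{t\}\times C$ fixed by a transposition $\tau$, choose coordinates $w$ on $C$ and $(x,y)\in\CC^2\times\CC^2$ on $T$ such that $\tau(w,x,y)=(-w,x,-y)$. Then $(w^2,x,y/w)$ are coordinates on $Y$. They show that $\Gamma_t$ meets each $E_i$ transversally, and that $\partial_x$ and $w\partial_y$ give a frame of its normal bundle. Thus
\[
N_{\Gamma_t/Y}=(\varpi_*\OO_C\otimes\operatorname{Lie}T)^G=(\varpi_*\OO_C\otimes\rho)^G\otimes\operatorname{Lie}A,
\]
where $\rho$ is the two-dimensional irreducible representation of $G$. The sheaf $\OO\oplus(\varpi_*\OO_C\otimes\rho)^G$ is the direct image of the structure sheaf under the triple cover $C/\tau\cong\PP^1\to\PP^1$. This direct image is $\OO\oplus\OO(-1)^2$. Hence $N_{\Gamma_t/Y}\cong\OO(-1)^4$.

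\smallskip
\noindent\textbf{Step 2:} We reverse a flip along these sections.

Let $\tilde Y\to Y$ be the blowup of all the $\Gamma_t$ with $t\in T^G$, and let $\tilde E$ be the exceptional divisor. Each component of $\tilde E$ is $\PP^1\times\PP^3$ with normal bundle $\OO(-1,-1)$. By the Fujiki--Nakano criterion \cite{FN71}, there is a smooth blowdown $\tilde Y\to X$ which maps each component onto $\PP^3$. Then $\kappa(X)=0$ and $a(X)=1$. Every fiber of the algebraic reduction $X\dashrightarrow\PP^1$ contains these copies of $\PP^3$.

\smallskip
\noindent\textbf{Step 3:} The manifold $X$ is K\"ahler.

The morphism $\tilde Y\to T/G$ maps each component of $\tilde E$ to a point, so it descends to $X$. The space $T/G$ is K\"ahler \cite{Var89}. It is therefore enough to find a line bundle on $X$ that is ample on each irreducible component of each fiber of $X\to T/G$.

Put $H=f^*\OO(1)$ and $D=4H-\sum E_i\sim2\sum F_i$. The fiber of $Y\to T/G$ over the image of $t$ consists of $\Gamma_t$ and some fibers of the $\PP^2$-bundles $E_i$. On each of these planes, $D$ restricts to $\OO(2)$ and $H$ is trivial. If $t\in T^G$, then $D\cdot\Gamma_t=0$. Otherwise some transposition $\tau$ moves $t$. For $c\in C^\tau$, the point $(t,c)$ then has trivial stabilizer and gives a point of $\Gamma_t\cap F_i$ for some $i$. So in this case $D\cdot\Gamma_t\ge2$, while $H\cdot\Gamma_t\le6$.

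The line bundle $4D-H-\tilde E$ on $\tilde Y$ restricts to $\OO(0,1)$ on each component of $\tilde E$. So it descends to a line bundle on $X$. We check this line bundle on the four kinds of fiber components.
\begin{itemize}
\item On each $\PP^3$ it is $\OO(1)$.
\item On $\Gamma_t$, for $t\notin T^G$, it has degree at least $8-6=2$.
\item On a plane over such a $t$ it is $\OO(8)$.
\item The strict transform of a plane over $t\in T^G$ is the blowup of $\PP^2$ at one point. There the line bundle is $\OO(8)$ minus the exceptional curve.
\end{itemize}
All these restrictions are ample. Hence $X$ is projective over $T/G$, and so it is K\"ahler.
\end{proof}

\end{document}
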